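\documentclass[leqno,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, a4wide, enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\indent\sc Example}
\newtheorem{note}[theorem]{\indent\sc Note}
\numberwithin{equation}{section}

\newcommand{\LieSU}{{\mathrm{SU}}}
\newcommand{\lieA}{{\mathfrak a}}
\newcommand{\lieG}{{\mathfrak g}}
\newcommand{\lieK}{{\mathfrak k}}
\newcommand{\lieP}{{\mathfrak p}}
\newcommand{\ad}{{\mathrm{ad}}}
\newcommand{\Exp}{{\mathrm{Exp}}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}

\title{Taut Isometric Embeddings of Symmetric Spaces}
\author{Claude}
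\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of \textsc{Eschenburg}, \textsc{Heintze} and \textsc{Quast}, a symmetric space with rectangular unit lattice has exactly one extrinsically symmetric isometric embedding in a Euclidean space. We show that this is its only isometric immersion that meets every ball in a connected set, and in particular its only taut one. No other compact symmetric space has such an immersion. Equivariance is not assumed, and non-compact spaces are treated as well. For an indecomposable space whose shortest closed geodesics have length $\ell$, it suffices to test the balls with radius below some bound greater than $\ell/2\pi$. This constant is optimal.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the rigidity of the standard embeddings of symmetric $R$-spaces. Let $X$ be a compact Riemannian symmetric space. Its \emph{unit lattice} consists of the vectors tangent to a maximal torus at a point $p$ whose geodesics return to $p$ at time one. The lattice is \emph{rectangular} if it is generated by pairwise orthogonal vectors. \textsc{Loos} \cite{Loos} characterized the symmetric $R$-spaces by their unit lattices, and \textsc{Eschenburg}, \textsc{Heintze} and \textsc{Quast} \cite[Thm.\ 1.1]{EHQ} gave his result the following geometric form. If the unit lattice of $X$ is rectangular, then $X$ has an isometric embedding $\Phi_X$ in a Euclidean space whose image is \emph{extrinsically symmetric}, that is, preserved by the reflection in each of its affine normal spaces. Any two such embeddings are \emph{congruent}: they differ by an isometry between the affine hulls of their images. We call $\Phi_X$ the \emph{standard embedding}.

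The competitors in this uniqueness statement are very special, since they are equivariant and have parallel second fundamental form. We replace extrinsic symmetry by a topological condition. A proper immersion $f:X\to E$ in a Euclidean space is \emph{taut} if $H_*(f^{-1}(B);\Z_2)\to H_*(X;\Z_2)$ is injective for almost every closed ball $B\subset E$ (see \cite{CW, Cecil}). We only need this in degree zero. Call $f$ \emph{ball-connected} if $f^{-1}(B)$ is connected or empty for every closed ball $B$. This is the half of \textsc{Banchoff}'s spherical two-piece property \cite{Banchoff} that does not involve complements of balls. Our main result is:

\begin{theorem}\label{THM: A}
Let $X$ be a Riemannian symmetric space, compact or not. For a proper isometric immersion $f$ of $X$ in a Euclidean space the following are equivalent:
\begin{enumerate}[(i)]
\item $f$ is ball-connected.
\item $f$ is taut.
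\item $f$ is an embedding with extrinsically symmetric image.
\end{enumerate}
Such an immersion exists if and only if $X$ is isometric to $X'\times\R^m$, $m\geq0$, where $X'$ is a point or a compact symmetric space with rectangular unit lattice. It is unique up to congruence.
\end{theorem}

The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are classical, and we take the existence of $\Phi_X$ from \cite{EHQ}. What is new is (i)$\Rightarrow$(iii). It extends both the uniqueness theorem of \cite{EHQ} and the converse of the existence theorem, proved in \cite{EHQ-Clifford}, from extrinsically symmetric embeddings to all ball-connected immersions. For example, $\LieSU_n$ with a bi-invariant metric has no taut isometric embedding for $n\geq3$, although as a manifold it is tautly embedded as the Stiefel manifold of unitary $(n-1)$-frames in $\C^n$ (see \cite{Gorodski}). By \cite[Prop.\ 3.4]{EHQ}, no symmetric space with an exceptional restricted root system has a taut isometric embedding either.

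The closest earlier result is due to \textsc{Kelly} \cite{Kelly}. He showed that the tight \emph{equivariant} embeddings of irreducible compact symmetric spaces are essentially those constructed by \textsc{Takeuchi} and \textsc{Kobayashi} \cite{TK}. Equivariant embeddings lie in spheres, where tightness and tautness agree, so Theorem \ref{THM: A} removes the equivariance from this classification (see Corollary \ref{COR: spherical}). Equivariance is also assumed in the characterizations of $\Phi_X$ given in \cite{Eschenburg}. The case of spheres in Theorem \ref{THM: A} is classical \cite{NR}, and compact taut surfaces were studied in \cite{Banchoff}.

Every embedding of a compact manifold meets all sufficiently small balls in connected sets. It is therefore natural to ask at which radius rigidity sets in. For $\rho\in(0,\infty]$ we call $f$ \emph{ball-connected below $\rho$} if the condition holds for all closed balls of radius less than $\rho$. A symmetric space is \emph{indecomposable} if it is not a non-trivial Riemannian product.

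\begin{theorem}\label{THM: B}
Let $X$ be an indecomposable compact symmetric space and $\ell$ the length of its shortest closed geodesics. If an isometric immersion $f:X\to E$ is ball-connected below some $\rho>\ell/2\pi$, then the unit lattice of $X$ is rectangular and $f$ is congruent to $\Phi_X$.
\end{theorem}

The constant is optimal. If $X$ is indecomposable with rectangular unit lattice, then for each $\rho<\ell/2\pi$ it has non-standard isometric embeddings that are ball-connected below $\rho$. Moreover, the conclusion fails for $\LieSU_3$ at $\rho=\ell/2\pi$. Both facts are shown in Section \ref{SEC: sharp}.

The representation theory used in \cite{EHQ} is not available for a general immersion, and we argue with supporting spheres instead. Suppose that the largest normal curvature is one. The unit sphere that osculates a geodesic of maximal curvature supports $X$, and this produces a closed geodesic of length $2\pi$ (Section \ref{SEC: contact}). The intrinsic isometries carry it to closed geodesics of the same length, and \textsc{Fenchel}'s inequality forces all of them to be round circles. We then tilt the supporting sphere. This shows that each of these circles splits off extrinsically from every flat containing it (Section \ref{SEC: short}). Hence the maximal flats are products of circles and lines, which gives both theorems (Section \ref{SEC: taut}). Along the way we find that a ball-connected embedding of \emph{any} compact Riemannian manifold minimizes the largest normal curvature among all isometric immersions (Corollary \ref{COR: minimizer}).

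One would like to replace balls by half-spaces, that is, to treat all tight isometric immersions. Circle factors then have to be excepted, because every closed convex plane curve is tight. We do not know whether they are the only exception. We prove the half-space version only for immersions with image in a sphere.

\section{Preliminaries}\label{SEC: prelim}

All manifolds and maps are smooth, manifolds are connected, and the empty set counts as connected.

For symmetric spaces we refer to \cite{Helgason}. Let $G$ be the transvection group of a symmetric space $X$, let $K$ be the stabilizer of a point $p$, and write $\lieG=\lieK\oplus\lieP$ with $\lieP=T_pX$. Parallel transport along geodesics is induced by elements of $G$. The curvature tensor is $R(x,y)z=[z,[x,y]]$, so the Jacobi operator of $x\in\lieP$ is $R_x=R(\cdot,x)x=-\ad(x)^2|_{\lieP}$. Since $\ad(x)$ is semisimple,
\begin{equation}\label{EQ: commute}
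R_xy=0\iff[x,y]=0\qquad\text{for } x,y\in\lieP.
\end{equation}
Every vector of $\lieP$ lies in a maximal abelian subspace $\lieA\subset\lieP$. The \emph{regular} elements of $\lieA$, those whose centralizer in $\lieP$ is $\lieA$, are dense in $\lieA$. The unit lattice is $\{H\in\lieA:\Exp_p(H)=p\}$.

We will often use that a decreasing intersection of compact connected sets is connected. If a proper immersion is ball-connected below $\rho$, then its fibres are connected and discrete, so it is an embedding with closed image. It also meets open balls of radius less than $\rho$ in connected sets, since these are increasing unions of closed balls. We may thus work with closed submanifolds $M\subset E$.

Let $\alpha$ be the second fundamental form of $M$ and $A_\xi$ the shape operator of a normal vector $\xi$. By the Codazzi equation $\nabla\alpha$ is symmetric in its three arguments. The Gauss equation reads
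\begin{equation}\label{EQ: Gauss}
R(x,y)z=A_{\alpha(y,z)}x-A_{\alpha(x,z)}y.
\end{equation}
In particular $\sec(x,y)=\langle\alpha(x,x),\alpha(y,y)\rangle-|\alpha(x,y)|^2$ for orthonormal $x,y$. We put
$$\kappa=\sup\{|\alpha(v,v)|:\ v\in TM,\ |v|=1\}\in[0,\infty].$$
All sectional curvatures are at most $\kappa^2$. Geodesics have unit speed, and primes denote derivatives of $E$-valued functions. The first lemma is a form of \textsc{Fenchel}'s inequality.

\begin{lemma}\label{LEM: Fenchel}
If $M$ has a geodesic $\gamma$ with period $\ell$, then $\kappa\geq2\pi/\ell$. If $\kappa=1$ and $\ell=2\pi$, then $\gamma'''=-\gamma'$. In this case $v=\gamma'(0)$ satisfies $|\alpha(v,v)|=1$ and
$$\gamma(t)=\gamma(0)+(\sin t)\,v+(1-\cos t)\,\alpha(v,v).$$
\end{lemma}

\begin{proof}
As $\gamma'$ has mean zero, Wirtinger's inequality gives
$$\ell\kappa^2\geq\int_0^\ell|\gamma''|^2\geq(2\pi/\ell)^2\int_0^\ell|\gamma'|^2=(2\pi/\ell)^2\ell.$$
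For $\kappa=1$ and $\ell=2\pi$ equality holds throughout. Then $|\gamma''|\equiv1$, and $\gamma'$ is a combination of $\cos t$ and $\sin t$.
\end{proof}

\begin{lemma}\label{LEM: max direction}
Suppose that $|\alpha(x,x)|$ attains its maximum $k>0$ on the unit sphere of $T_pM$ at $x=v$. Put $\xi=\alpha(v,v)/k^2$. Then $A_\xi\leq I$ and $A_\xi v=v$, and all unit vectors $w\perp v$ in $T_pM$ satisfy
$$3|\alpha(v,w)|^2\ \leq\ k^2-\sec(v,w)\ \leq\ \tfrac32k^2\langle w-A_\xi w,w\rangle.$$
\end{lemma}

\begin{proof}
By Cauchy--Schwarz $\langle A_\xi x,x\rangle\leq|x|^2$, with equality for $x=v$. This gives the first two claims. Let $a=|\alpha(v,w)|^2$ and $b=k^2\langle w-A_\xi w,w\rangle$. For $x=(\cos s)v+(\sin s)w$ we have
$$|\alpha(x,x)|^2=k^2+(4a-2b)s^2+O(s^3),$$
so $2a\leq b$. The Gauss equation says that $k^2-\sec(v,w)=a+b$.
\end{proof}

\section{Contact Sets and Closed Geodesics}\label{SEC: contact}

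In this section $M\subset E$ is a closed submanifold that is ball-connected below $\rho$. It need not be symmetric. For a normal vector $\xi$ at $p\in M$ let
$$h_\xi(q)=\tfrac12|q-p|^2-\langle q-p,\xi\rangle,\qquad q\in E.$$
Then $\{h_\xi\leq0\}$ is the ball with centre $p+\xi$ and radius $|\xi|$. The restriction of $h_\xi$ to $M$ is critical at $p$, with Hessian $I-A_\xi$. We call $\xi$ \emph{admissible} if $0<|\xi|<\rho$ and $A_\xi\leq I$. Its \emph{contact set} is the compact set $C_\xi=M\cap\{h_\xi=0\}$.

\begin{lemma}\label{LEM: support}
Let $\xi$ be admissible. Then $h_\xi\geq0$ on $M$. For every affine function $\phi$ on $E$ the sets $C_\xi\cap\{\phi\leq0\}$ and $C_\xi\cap\{\phi<0\}$ are connected. In particular $C_\xi$ is connected.
\end{lemma}

\begin{proof}
For $0<s<1$ the operator $I-A_{s\xi}$ is positive definite. So $p$ is an isolated point of the connected set $M\cap\{h_{s\xi}\leq0\}$, and hence its only point. Letting $s\to1$ we get $h_\xi\geq0$ on $M$.

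For small $\varepsilon>0$ the set $\{h_\xi+\varepsilon\phi\leq0\}$ is a ball of radius less than $\rho$. Since $h_\xi\geq0$ on $M$, the intersections of these balls with $M$ decrease to $C_\xi\cap\{\phi\leq0\}$ as $\varepsilon\downarrow0$. This set is therefore connected. Finally, $C_\xi\cap\{\phi<0\}$ is an increasing union of sets of the same kind.
\end{proof}

\begin{lemma}\label{LEM: circle}
Let $\xi$ be admissible and $\ker(I-A_\xi)=\R v$ with $v\neq0$. Then $C_\xi$ is a round circle tangent to $v$.
\end{lemma}

\begin{proof}
Write $h=h_\xi|_M$ and $C=C_\xi$. Choose coordinates $(x,y)\in\R\times\R^{\dim M-1}$ centred at $p$ with $\partial_x=v$ at $p$. The Hessian of $h$ at $p$ is positive definite in the $y$-directions. Hence there are $a>0$ and a neighbourhood $U$ of $p$ with two properties. First, $h(q)\geq a|q-p|^2$ on $U\cap\{x=0\}$. Second, the equation $\partial h/\partial y=0$ defines a smooth embedded arc $Z\subset U$ tangent to $v$. The points of $C$ are minima of $h$, so $C\cap U\subset Z$.

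We claim that $C\neq\{p\}$. For small $\varepsilon>0$ the set
$$O_\varepsilon=\{q\in M:\ h(q)<\varepsilon|q-p|^2\}$$
is the intersection of $M$ with an open ball of radius $|\xi|/(1-2\varepsilon)<\rho$. It is thus connected. If $C=\{p\}$, then $O_\varepsilon\subset U$ for small $\varepsilon$, by compactness. For $\varepsilon<a$ this set misses $\{x=0\}$. But it contains $(x,0)$ for all small $x\neq0$ of either sign, because $h(x,0)=O(|x|^3)$. This contradiction proves the claim.

For $q\in C$ the function $|\cdot-q|^2$ agrees with an affine function on the sphere $\{h_\xi=0\}$, so it may be used in Lemma \ref{LEM: support}. In particular the intersection of $C$ with a small closed ball about $p$ is a connected subset of $Z$. It is not $\{p\}$, since $C$ is connected and $C\neq\{p\}$. So it is a non-degenerate subarc of $Z$, and there is a point $q\in C$ near which $C$ coincides with $Z$.

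Near $q$ the curve $Z$ lies on a sphere, so it has an osculating plane $\Pi$ at $q$. Let $\phi$ be an affine function vanishing on $\Pi$. Then $\phi=O(|\cdot-q|^3)$ on $C$ near $q$. For every $\varepsilon>0$ the point $q$ is therefore isolated in the connected set $C\cap\{\phi+\varepsilon|\cdot-q|^2\leq0\}$, and so it is the only point of this set. Letting $\varepsilon\to0$ gives $\phi\geq0$ on $C$, and the same holds for $-\phi$. Hence $C$ lies in the circle $\Pi\cap\{h_\xi=0\}$.

The set $C\setminus\{q\}=C\cap\{-|\cdot-q|^2<0\}$ is connected and contains points of this circle on both sides of $q$, arbitrarily close to $q$. So $C$ is the whole circle. It is tangent to $v$ because $C\cap U\subset Z$.
\end{proof}

\begin{note}
Lemma \ref{LEM: support} is an instance of \textsc{Kuiper}'s method of top-sets \cite{Kuiper}. For taut submanifolds Lemma \ref{LEM: circle} follows from \textsc{Ozawa}'s theorem \cite{Ozawa} on the critical sets of distance functions. The penalized minimization in the next proof is \textsc{Ekeland}'s variational principle \cite{Ekeland}. It is needed only for non-compact $M$.
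\end{note}

Let $\delta$ be the supremum of $0$ and all sectional curvatures of $M$.

\begin{theorem}\label{THM: closed geodesic}
Assume that $M$ is compact or intrinsically homogeneous, and that $\kappa>1/\rho$. Then $\kappa<\infty$, and either $\delta=\kappa^2$ or $M$ has a geodesic with period $2\pi/\kappa$.
\end{theorem}

\begin{proof}
As $\delta$ is finite, we may assume $\delta<\kappa^2\leq\infty$. Fix $k_0<\kappa$ with $k_0>1/\rho$ and $k_0^2>\delta$, and put $b=\frac23(1-\delta/k_0^2)>0$. On the unit tangent bundle $\pi:UM\to M$ let $\psi(u)=|\alpha(u,u)|$. Choose $u_j\in UM$ with $k_0\leq\psi(u_j)\to\kappa$. Since $M$ is complete, the function
$$UM\to(0,\infty],\qquad u\mapsto\frac1{\psi(u)}+\frac1j\,d(\pi(u),\pi(u_j)),$$
attains its minimum at some $v=v_j\in T_pM$. Then $k=k_j:=\psi(v)\geq\psi(u_j)$, so $k_j\to\kappa$. Also $v$ maximizes $\psi$ on the unit sphere of $T_pM$. Put $\xi=\alpha(v,v)/k^2$. Moving $v$ by parallel transport in a direction $w\in T_pM$ and using minimality, we obtain
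\begin{equation}\label{EQ: Ekeland}
|\langle(\nabla\alpha)(v,v,w),\xi\rangle|\leq k|w|/j.
\end{equation}

By Lemma \ref{LEM: max direction}, $\xi$ is admissible, $A_\xi v=v$, and $I-A_\xi\geq bI$ on $v^\perp$. So $C_\xi$ is a round circle by Lemma \ref{LEM: circle}. Parametrize it by arc length as $c=c_j$ with $c'(0)=v$. Let $r=r_j$ be its radius and $n=\nabla_{c'}c'$ its geodesic curvature vector in $M$.

Along $c$ the function $h_\xi|_M$ is minimal, so $\zeta=p+\xi-c$ is normal to $M$. It has length $1/k$. From $\zeta'=-c'$ we see that $\zeta$ is parallel in the normal bundle and that $A_\zeta c'=c'$. Differentiating the last equation at $t=0$ gives
$$\langle(I-A_\xi)n(0),w\rangle=\langle(\nabla\alpha)(v,v,w),\xi\rangle\qquad\text{for all } w\in T_pM.$$
Since $n(0)\perp v$, \eqref{EQ: Ekeland} implies $|n(0)|\leq k/(bj)$. Moreover $\langle\alpha(c',c'),\zeta\rangle=1$, so $|\alpha(c',c')|\geq k$ everywhere, with equality at $t=0$. As $|n|^2+|\alpha(c',c')|^2=r^{-2}$ is constant, it follows that
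$$|n(t)|\leq\frac{k_j}{bj}\quad\text{for all } t,\qquad\text{and}\qquad k_jr_j\to1.$$
Thus the closed curves $c_j$ have lengths $2\pi r_j\to2\pi/\kappa$, and their total geodesic curvatures $\int|n|$ tend to zero.

After applying isometries of $M$ and passing to a subsequence, we may assume that $c_j'(0)$ converges in $UM$. Suppose $\kappa=\infty$. In a fixed chart the velocity of $c_j$ then varies by $O(r_j+\int|n|)\to0$. Its length is bounded away from zero, and its mean over a period vanishes. This is impossible, so $\kappa<\infty$. Now $n\to0$ uniformly, and the $c_j$ converge in $C^1$ to a geodesic with period $2\pi/\kappa$.
\end{proof}

Lemma \ref{LEM: Fenchel} and the inequality $\delta\leq\kappa^2$ hold for all isometric immersions. Hence we get:

\begin{corollary}\label{COR: minimizer}
Let $M\subset E$ be compact and ball-connected, and let $\ell$ be the length of its shortest closed geodesics. Then $\kappa=\max\{\sqrt\delta,\,2\pi/\ell\}$. No isometric immersion of $M$ in a Euclidean space has a smaller value of $\kappa$.
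\end{corollary}

\section{The Second Fundamental Form along Shortest Closed Geodesics}\label{SEC: short}

Throughout this section $X\subset E$ is a closed submanifold that is a symmetric space in its induced metric. We assume that $\kappa=1$ and that $X$ is ball-connected below some $\rho>1$. A unit tangent vector is called \emph{short} if its geodesic has period $2\pi$. This notion is intrinsic, so it is preserved by all isometries of $X$. By Lemma \ref{LEM: Fenchel} the geodesic of a short vector is a unit circle in $E$.

\begin{lemma}\label{LEM: D}
Short vectors exist. Let $v\in\lieP$ be short, $\xi=\alpha(v,v)$ and $D=\ker(I-A_\xi)$. Then:
\begin{enumerate}[(i)]
\item Every unit vector in $D$ is short.
\item $(\nabla\alpha)(x,x,w)=(\nabla\alpha)(v,v,w)$ for all unit vectors $x\in D$ and all $w\in\lieP$.
\item If $w\in\lieP$, $w\perp v$ and $[v,w]=0$, then $w\perp D$ and $[w,D]=0$.
\end{enumerate}
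\end{lemma}

\begin{proof}
At first let $v$ be any unit vector with $|\alpha(v,v)|=1$, and define $\xi$ and $D$ as above. A unit vector $x$ lies in $D$ if and only if $\alpha(x,x)=\xi$. So $\alpha(x,y)=\langle x,y\rangle\xi$ on $D$, and \eqref{EQ: Gauss} gives
$$R(x,y)z=\langle y,z\rangle x-\langle x,z\rangle y\qquad\text{for } x,y,z\in D.$$
Thus $D$ is a Lie subtriple. If $\dim D\geq2$, it is tangent to a complete totally geodesic submanifold of constant curvature one, and all unit vectors of $D$ are short. This proves (i), the case $\dim D=1$ being trivial.

Conversely, if $x,y$ are orthonormal with $\sec(x,y)=1$, then the Gauss equation forces $\alpha(x,x)=\alpha(y,y)$ to be a unit vector and $\alpha(x,y)=0$. Hence $\alpha(z,z)$ is the same unit vector for all unit vectors $z$ in a plane of curvature one. This has three consequences.

First, short vectors exist. If $\delta=1$, this value is attained by homogeneity, and we find a vector $v$ with $\dim D\geq2$. If $\delta<1$, we apply Theorem \ref{THM: closed geodesic}.

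Second, let $x\neq\pm v$ be a unit vector in $D$, and extend $x$ and $v$ to parallel fields along a geodesic in direction $w$. They keep spanning planes of curvature one, so $\alpha(x,x)=\alpha(v,v)$ along this geodesic. Differentiation gives (ii).

Third, $D'=D\cap v^\perp$ is precisely the eigenspace of $R_v$ for the eigenvalue one. Let $w$ be as in (iii). Then $R_vw=0$, so $w\perp D$. The operator $P=\ad(w)\ad(v)|_{\lieP}$ commutes with $R_v$ and therefore preserves $D'$. For $x,y\in D'$ we have
$$\langle Px,y\rangle=\langle R(v,x)w,y\rangle=-\langle R(v,x)y,w\rangle=0,$$
because $R(v,x)y\in D$. So $P$ vanishes on $D'$, and $R_wx=R_wR_vx=P^2x=0$ for $x\in D'$. Now (iii) follows from \eqref{EQ: commute}.
\end{proof}

\begin{lemma}\label{LEM: eta}
Let $v\in\lieP$ be short and let $w\in\lieP$ satisfy $w\perp v$ and $[v,w]=0$. Put $\eta=(\nabla\alpha)(v,v,w)$. Then $A_\eta v=0$ and $|\eta|^2\geq\frac23|\alpha(v,w)|^2$.
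\end{lemma}

\begin{proof}
Let $\gamma$ be the geodesic of $v$. For $u\in\lieP$ let $u(t)$ be the parallel field along $\gamma$ with $u(0)=u$, regarded as an $E$-valued function. Then $u'(t)=\alpha(\gamma'(t),u(t))$ is normal to $X$. In particular
\begin{equation}\label{EQ: second derivative}
w'(0)=\alpha(v,w),\qquad w''(0)=\eta-Qw,
\end{equation}
where $Qx=A_{\alpha(v,x)}v$. The operator $Q$ satisfies $\langle Qx,y\rangle=\langle\alpha(v,x),\alpha(v,y)\rangle$, so it is symmetric and non-negative.

Let $u$ be an eigenvector of $R_v$ with eigenvalue $\mu$. The curves $\gamma_s=\exp(su).\gamma$ are geodesics with period $2\pi$, so they all satisfy $\gamma_s'''=-\gamma_s'$ by Lemma \ref{LEM: Fenchel}. Their variation field $J$ at $s=0$ is therefore periodic and satisfies $J'''=-J'$. It is the Jacobi field with initial value $u$ and vanishing initial covariant derivative. Hence
$$J(t)=\chi(t)u(t),\qquad\text{where}\quad\chi''=-\mu\chi,\quad\chi(0)=1,\quad\chi'(0)=0.$$
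Periodicity gives $\mu\geq0$, and $J'''(0)=-J'(0)$ gives $u'''(0)=(3\mu-1)u'(0)$. So $u'''(0)$ is normal to $X$. For $u=w$ we have $\mu=0$, and thus $w'''=-w'$ for all $t$.

We differentiate the identities $\langle w',u\rangle=0$ and $\langle w,u'\rangle=0$ twice at $t=0$. The terms with third derivatives drop out, and we are left with
$$2\langle w'',u'\rangle+\langle w',u''\rangle=0,\qquad\langle w'',u'\rangle+2\langle w',u''\rangle=0.$$
Hence $\langle A_\eta v,u\rangle=\langle w''(0),u'(0)\rangle=0$. The eigenvectors of $R_v$ span $\lieP$, so $A_\eta v=0$.

Next write $w(t)=w_0+(\cos t)w_1+(\sin t)w_2$ with $w_0,w_1,w_2\in E$. As $|w(t)|$ is constant, $|w_1|=|w_2|$, that is, $|w''(0)|=|w'(0)|$. By \eqref{EQ: second derivative},
$$|\eta|^2=|\alpha(v,w)|^2-|Qw|^2.$$
Lemma \ref{LEM: max direction} gives $Qv=v$, so $Q$ preserves $v^\perp$. Since $R_v\geq0$, the same lemma gives $Q\leq\frac13I$ on $v^\perp$. Therefore $|Qw|^2\leq\frac13\langle Qw,w\rangle=\frac13|\alpha(v,w)|^2$.
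\end{proof}

We now use the hypothesis on balls a second time. The idea of perturbing a supporting function by one whose Hessian it dominates goes back to \textsc{Kuiper}'s bound for the codimension of tight immersions (see \cite{Kuiper}).

\begin{proposition}\label{PROP: vanishing}
If $v\in\lieP$ is short and $w\in\lieP$ satisfies $w\perp v$ and $[v,w]=0$, then $\alpha(v,w)=0$.
\end{proposition}

\begin{proof}
We keep the notation of the last two lemmas and their proofs. By Lemma \ref{LEM: D}, Lemma \ref{LEM: eta} applies to every unit vector $x\in D$ in place of $v$, with the same $w$ and the same $\eta$. Hence $A_\eta$ vanishes on $D$. Since $I-A_\xi$ is positive definite on $D^\perp$ and $|\xi|=1<\rho$, the vectors $\xi\pm s\eta$ are admissible for some $s>0$. Lemma \ref{LEM: support} gives $h_{\xi\pm s\eta}\geq0$ on $X$, that is,
$$s\,|\langle q-p,\eta\rangle|\leq h_\xi(q)\qquad\text{for all } q\in X.$$
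The unit circle $\gamma$ has centre $p+\xi$, so it consists of zeros of the non-negative function $h_\xi|_X$. At these points $h_\xi|_X$ vanishes to second order. Hence the differential of $\langle\cdot-p,\eta\rangle|_X$ vanishes along $\gamma$. In particular $\langle w(t),\eta\rangle=0$ for all $t$. By \eqref{EQ: second derivative} we get $|\eta|^2=\langle w''(0),\eta\rangle=0$, and Lemma \ref{LEM: eta} yields $\alpha(v,w)=0$.
\end{proof}

\section{Taut Embeddings}\label{SEC: taut}

In this section we prove Theorems \ref{THM: A} and \ref{THM: B}. We need \textsc{Moore}'s lemma \cite{Moore}. It states that an isometric immersion of a Riemannian product in a Euclidean space is a product of immersions in orthogonal subspaces, provided that $\alpha(x,y)=0$ whenever $x$ and $y$ are tangent to different factors.

\begin{proposition}\label{PROP: splitting}
Let $X\subset E$ be a closed submanifold that is intrinsically a symmetric space. Assume that $X$ is ball-connected below $\rho$ and that $\kappa>1/\rho$. Then $\kappa<\infty$, and there is an orthogonal splitting $E=E_1\times E_2$ with $X=X_1\times X_2$ such that:
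\begin{enumerate}[(i)]
\item The $X_i\subset E_i$ are closed submanifolds, intrinsically symmetric and ball-connected below $\rho$. The factor $X_1$ has positive dimension, while $X_2$ may be a point.
\item For each $p\in X_1$, every maximal abelian subspace $\lieA\subset T_pX_1$ has an orthonormal basis $e_1,\dots,e_r$ such that
\begin{equation}\label{EQ: Clifford}
\Exp_p\Big(\sum_jt_je_j\Big)=p+\frac1\kappa\sum_j\big(\sin(\kappa t_j)\,e_j+(1-\cos(\kappa t_j))\,\xi_j\big)
\end{equation}
for suitable orthonormal normal vectors $\xi_1,\dots,\xi_r$ at $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem \ref{THM: closed geodesic}, $\kappa$ is finite. After rescaling we have $\kappa=1<\rho$, as in Section \ref{SEC: short}. The short vectors span a non-zero distribution $V$ on $X$. It is invariant under all isometries, and hence parallel. So $R(v,w)=0$ for $v\in V$ and $w\in V^\perp$. By \eqref{EQ: commute} and Proposition \ref{PROP: vanishing} we get $\alpha(V,V^\perp)=0$.

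The universal cover of $X$ splits according to $V\oplus V^\perp$. By \textsc{Moore}'s lemma, $X=X_1\times X_2\subset E_1\times E_2$, where the $X_i$ are the images of the two factors. The slices $X_1\times\{p_2\}$ and $\{p_1\}\times X_2$ are the level sets of the projections $X\to E_2$ and $X\to E_1$, which have constant rank. So they are closed submanifolds. They are totally geodesic in $X$ and thus symmetric. If $B\subset E$ is a ball with centre in $E_1\times\{p_2\}$, then $X\cap B$ projects onto the intersection of $X_1$ with the corresponding ball of $E_1$. Hence $X_1$ is ball-connected below $\rho$, and likewise $X_2$. This proves (i).

For (ii) we may assume $X=X_1$. The set $\Sigma\subset\lieP$ of short vectors is compact and $K$-invariant, and it spans $\lieP$. We claim that $\Sigma\cap\lieA$ spans $\lieA$. Let $H\in\lieA$ be regular and let $v$ maximize $\langle\cdot,H\rangle$ on $\Sigma$. Then $\langle[\lieK,v],H\rangle=0$, so $\langle R(x,y)v,H\rangle=0$ for all $x,y\in\lieP$. Thus $R(v,H)=0$, and $v\in\lieA$ by \eqref{EQ: commute}. By continuity,
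$$\max_{v\in\Sigma}\langle v,H\rangle=\max_{v\in\Sigma\cap\lieA}\langle v,H\rangle\qquad\text{for all } H\in\lieA.$$
If $H\in\lieA$ is orthogonal to $\Sigma\cap\lieA$, we apply this to $\pm H$ and find $H\perp\Sigma$. So $H=0$, which proves the claim.

Let $v,v'\in\Sigma\cap\lieA$. Proposition \ref{PROP: vanishing} gives
$$\alpha(v,v')=\langle v,v'\rangle\,\alpha(v,v)=\langle v,v'\rangle\,\alpha(v',v').$$
If $\langle v,v'\rangle\neq0$, then $\alpha(v,v)=\alpha(v',v')$, and the Gauss equation becomes
$$0=\langle R(v,v')v',v\rangle=1-\langle v,v'\rangle^2.$$
So $v$ and $v'$ are either orthogonal or equal up to sign. Hence $\lieA$ has an orthonormal basis $e_1,\dots,e_r$ of short vectors.

The map $F(t_1,\dots,t_r)=\exp(\sum_jt_je_j).p$ is a totally geodesic isometric immersion of $\R^r$ in $X$. Its coordinate vectors at any point are the images of $e_1,\dots,e_r$ under an isometry of $X$. By Proposition \ref{PROP: vanishing},
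$$\partial_i\partial_jF=\alpha(\partial_iF,\partial_jF)=0\qquad\text{for } i\neq j.$$
So $F$ is a sum of functions of one variable, and Lemma \ref{LEM: Fenchel} gives \eqref{EQ: Clifford} with the unit vectors $\xi_j=\alpha(e_j,e_j)$. These are pairwise orthogonal by the Gauss equation.
\end{proof}

Formula \eqref{EQ: Clifford} says that the maximal flats of $X_1$ are Clifford tori. The passage from this property to extrinsic symmetry is due to \textsc{Eschenburg}, \textsc{Heintze} and \textsc{Quast} \cite{EHQ-Clifford}. We include the short argument.

\begin{proof}[\indent\textsc{Proof of Theorem \ref{THM: A}}]
Assume (i) and identify $X$ with its image. If $\kappa=0$, then $X$ is an affine subspace. Otherwise Proposition \ref{PROP: splitting} applies with $\rho=\infty$. By induction on the dimension, $X$ is an extrinsic product of an affine subspace and of compact factors, each satisfying \eqref{EQ: Clifford} with its own constant $\kappa$.

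Let $p\in X$ and let $\lieA\subset T_pX$ be maximal abelian. We obtain an orthogonal splitting $\lieA=\lieA_0\oplus\R e_1\oplus\dots\oplus\R e_r$ with $|e_j|=1$, radii $r_j>0$, and orthonormal normal vectors $\xi_j$ such that
\begin{equation}\label{EQ: flat}
\Exp_p(H)=p+H_0+\sum_jr_j\Big(\sin\frac{t_j}{r_j}\,e_j+\Big(1-\cos\frac{t_j}{r_j}\Big)\xi_j\Big)
\end{equation}
for all $H=H_0+\sum_jt_je_j$ with $H_0\in\lieA_0$. The reflection in the affine normal space at $p$ maps $\Exp_p(H)$ to $\Exp_p(-H)$. Every point of $X$ has this form for some $\lieA$, so the reflection preserves $X$. This proves (iii). We also see from \eqref{EQ: flat} that the unit lattice has the orthogonal basis $2\pi r_1e_1,\dots,2\pi r_re_r$. Thus $X\cong X'\times\R^m$ as stated.

Assume (iii). By \textsc{Ferus} \cite{Ferus}, the image is the extrinsic product of an affine subspace and an orbit of the isotropy representation of a symmetric space. Such orbits are taut by \textsc{Bott} and \textsc{Samelson} \cite{BS} (see also \cite{TK}). An affine factor does not affect tautness, because the intersection of the product with a ball retracts by deformation onto the slice nearest to the centre. So (ii) holds.

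If (ii) holds, then almost every closed ball has connected preimage. Every closed ball is a decreasing intersection of such balls, and (i) follows.

If $X'$ has rectangular unit lattice, then the embedding $\Phi_{X'}$ of \cite[Thm.\ 1.1]{EHQ} exists, and $\Phi_{X'}\times\mathrm{id}_{\R^m}$ satisfies (iii).

It remains to show uniqueness. From \eqref{EQ: flat} we get
$$|\Exp_p(H)-p|^2=|H_0|^2+\sum_j4r_j^2\sin^2\frac{t_j}{2r_j}.$$
An orthogonal basis of a lattice is unique up to signs and order. Indeed, up to sign its members are the primitive lattice vectors that are not the sum of two non-zero orthogonal lattice vectors. So the right hand side depends only on $H$ and on the intrinsic geometry of $X$. Two ball-connected isometric immersions $f,\tilde f$ therefore satisfy $|f(p)-f(q)|=|\tilde f(p)-\tilde f(q)|$ for all $p,q\in X$. Hence they are congruent.
\end{proof}

\begin{proof}[\indent\textsc{Proof of Theorem \ref{THM: B}}]
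Lemma \ref{LEM: Fenchel} gives $\kappa\geq2\pi/\ell>1/\rho$, so Proposition \ref{PROP: splitting} applies. As $X$ is indecomposable, $X_2$ is a point. As in the last proof, \eqref{EQ: Clifford} shows that the unit lattice is rectangular and that the image is extrinsically symmetric. The uniqueness part of Theorem \ref{THM: A} completes the proof.
\end{proof}

An immersion has the \emph{two-piece property} if the preimage of every closed half-space is connected. All tight immersions have this property.

\begin{corollary}\label{COR: spherical}
Let $f:X\to E$ be an isometric immersion of a compact symmetric space with image in a round sphere. If $f$ has the two-piece property, then the unit lattice of $X$ is rectangular and $f$ is congruent to $\Phi_X$.
\end{corollary}

\begin{proof}
The intersection of the sphere with a closed ball is also its intersection with a closed half-space. So $f$ is ball-connected.
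\end{proof}

A $G$-equivariant immersion of $X=G/K$ in an orthogonal $G$-module has its image in a sphere, and it induces a symmetric metric. Corollary \ref{COR: spherical} thus covers the equivariant case, without any irreducibility assumption.

\section{Sharpness of the Bound}\label{SEC: sharp}

For a compact submanifold $M\subset E$ put
$$\lambda(M)=\sup_{p\neq q\in M}\frac{2\,|(q-p)^\perp|}{|q-p|^2},$$
where $\perp$ denotes the component normal to $M$ at $p$. This is the inverse of \textsc{Federer}'s reach \cite{Federer}, and the next lemma is well known.

\begin{lemma}\label{LEM: reach}
$M$ is ball-connected below $1/\lambda(M)$.
\end{lemma}

\begin{proof}
Let $B$ be a closed ball with centre $z$ and radius $s<1/\lambda(M)$. Let $p$ minimize the distance from $z$ on a component of $M\cap B$. Then $z-p$ is normal to $M$, since otherwise the distance could be decreased along a curve in $M$ starting at $p$. For $q\in M\setminus\{p\}$ we get
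$$|q-z|^2-|p-z|^2=|q-p|^2-2\langle q-p,z-p\rangle\geq(1-s\lambda(M))\,|q-p|^2>0.$$
So $p$ is the unique point of $M$ nearest to $z$, and there is only one component.
\end{proof}

\begin{proposition}
Let $X$ be an indecomposable compact symmetric space with rectangular unit lattice, and let $\rho<\ell/2\pi$. Then $X$ has an isometric embedding that is ball-connected below $\rho$ and not congruent to $\Phi_X$.
\end{proposition}

\begin{proof}
Scale so that $\ell=2\pi$, and identify $X$ with $\Phi_X(X)$. By Theorem \ref{THM: A} and Proposition \ref{PROP: splitting}, formula \eqref{EQ: Clifford} holds on $X$, necessarily with $\kappa=1$. For $q=\Exp_p(\sum_jt_je_j)$ it gives
$$|(q-p)^\perp|\leq\sum_j(1-\cos t_j)=\tfrac12|q-p|^2.$$
Write $E=\R\times E'$ so that the first coordinate is not constant on $X$. For $\varepsilon>0$ consider the isometric immersion
$$\iota:E\to\R^2\times E',\qquad\iota(s,y)=\Big(\frac{\sin\varepsilon s}{\varepsilon},\ \frac{1-\cos\varepsilon s}{\varepsilon},\ y\Big).$$
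It strictly shortens some chord of $X$, so $\iota|_X$ is not congruent to $\Phi_X$. By Taylor's formula,
$$|\iota(q)-\iota(p)-d\iota_p(q-p)|\leq\tfrac\varepsilon2|q-p|^2.$$
Let $d$ be the Euclidean diameter of $X$. For $\varepsilon d<2$ it follows that $\iota|_X$ is an embedding with
$$\lambda(\iota(X))\leq(1+\varepsilon)(1-\varepsilon d/2)^{-2}.$$
For small $\varepsilon$ this is less than $1/\rho$, and Lemma \ref{LEM: reach} applies.
\end{proof}

\begin{example}
Consider $X=\LieSU_3\subset\C^{3\times3}$ with the inner product $\mathrm{Re}\,\mathrm{tr}(gh^*)$. Its unit lattice is hexagonal, hence not rectangular, and $\ell=2\pi\sqrt2$. The normal space at the identity is spanned by the hermitian matrices and $iI$. Let $g\in X$ have eigenvalues $e^{i\theta_j}$ and trace $\tau=a+ib$. Then $|g-I|^2=2(3-a)$. Using $\mathrm{tr}(g^2)=\tau^2-2\bar\tau$ we compute
$$|(g-I)^\perp|^2=\sum_j(1-\cos\theta_j)^2+\frac{b^2}3=\frac{(3-a)^2-b^2}2+\frac{b^2}3\leq\frac18|g-I|^4.$$
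Left translations extend to isometries of $\C^{3\times3}$, so $\lambda(X)\leq1/\sqrt2$. By Lemma \ref{LEM: reach}, $X$ is ball-connected below $\sqrt2=\ell/2\pi$. Thus the inequality $\rho>\ell/2\pi$ in Theorem \ref{THM: B} has to be strict.
\end{example}

\end{document}
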